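\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\weak}{\rightharpoonup}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Global sharp interface limit for tumor growth models]{Global sharp interface limit and Gibbs--Thomson law for phase-field models of tumor growth}
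\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sharp interface limit of two Cahn--Hilliard models for tumor growth with nutrient, chemotaxis and active transport. For sources of chemical reaction type we prove convergence to a varifold solution for all times. For sources describing proliferation and apoptosis we prove convergence up to the time, possibly infinite, at which the tumor fills the domain; in general the limit cannot be continued further. This removes the restrictions in the theorems of Riva and Rocca, and in particular covers the case in which growth survives in the limit. We also show that the limit interface satisfies the Gibbs--Thomson law pointwise, without a multiplicity factor. To this end we prove the conjecture of R\"oger and Tonegawa that this law is inherited from chemical potentials bounded in $W^{1,q}$ with $q>n/2$.
\end{abstract}

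\maketitle

\tableofcontents

\section*{Introduction}

Continuum theories describe the boundary of a solid tumor either as a moving hypersurface or as a transition layer of small width $\eps$; see \cite{CL10} for an overview. In the second description a phase variable $\varphi$, close to $1$ in the tumor and to $-1$ in the healthy tissue, interacts with the concentration $\sigma$ of a nutrient. If fluid flow is neglected and the mobilities are constant, the model of \cite{GLSS} reads
\begin{equation}\label{eq:diffuse}
\begin{cases}
\dot\varphi-\Delta\mu=R,\qquad \mu=-\eps\Delta\varphi+\frac1\eps F'(\varphi)-\chi\sigma,\\
\dot\sigma-\Delta(\sigma-\eta\varphi)=S.
\end{cases}
\end{equation}
It is posed in a bounded domain $\Omega\subseteq\R^d$, $d=2,3$, with homogeneous Neumann conditions. The constants $\chi\ge0$ and $\eta\ge0$ measure chemotaxis and active transport, and $F$ is a double-well potential such as
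\begin{equation}\label{eq:quartic}
F(u)=\tfrac14(1-u^2)^2.
\end{equation}
Two kinds of sources are in common use. The reaction law of \cite{HZO}, which we call Problem~P, is
\begin{equation}\label{eq:P}
R=-S=P(\varphi)(\sigma-\chi\varphi-\mu),\qquad \eta=\chi,
\end{equation}
with $P\ge0$ (we have removed an additive constant by translating $\sigma$ and $\mu$). The prototype of Problem~H is
\begin{equation}\label{eq:H}
R=(\mc P\sigma-\mc A)H(\varphi),\qquad S=-\mc C\sigma H(\varphi).
\end{equation}
Here $\mc P,\mc A,\mc C\ge0$ are the rates of proliferation, apoptosis and consumption, and $H$ interpolates between $H(-1)=0$ and $H(1)=1$.

The formal expansions in \cite{GLSS} predict that, as $\eps\to0$, space-time splits into a cancerous region $Q^C$ and a healthy region $Q^H$, separated by an interface $\Gamma$, with
\begin{equation}\label{eq:sharp}
\begin{cases}
-\Delta\mu=R,\qquad \dot\sigma-\Delta\sigma=S,&\text{in }Q^C\cup Q^H,\\
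\llbracket\mu\rrbracket=0,\quad \llbracket\sigma\rrbracket=2\eta,\quad \llbracket\partial_n\mu\rrbracket=-2\omega,\quad \llbracket\partial_n\sigma\rrbracket=-2\eta\omega,&\text{on }\Gamma,\\
\mu+\frac\chi2(\sigma^C+\sigma^H)=\theta\kappa,&\text{on }\Gamma.
\end{cases}
\end{equation}
The symbol $\llbracket\alpha\rrbracket=\alpha^C-\alpha^H$ denotes the difference of the two traces, the normal $n$ points towards $Q^H$, $\omega$ is the normal velocity, $\kappa$ is the mean curvature, and $\theta:=\int_{-1}^1\sqrt{F(u)/2}\d u$. The last line of \eqref{eq:sharp} is the Gibbs--Thomson law.
\medskip

As long as the limit problem has a smooth solution, limits of this kind can be approached by rigorous asymptotic expansions, see \cite{ABC} and, for a tumor model, \cite{FTW}. Gradient flow methods are used in \cite{Le,RocSca}. To go beyond singularities, Chen \cite{Chen} introduced varifold solutions and proved that the Cahn--Hilliard equation converges to them globally in time. His method was adapted to a Cahn--Hilliard--Darcy system in \cite{MelRoc}.

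A mass source creates a circularity, which is described by Lam \cite{Lam}. The energy balance contains the term $\int_\Omega\mu R$, so that a bound on the energy requires one on the average of $\mu$; but Chen's estimate of this average presupposes a bound on the energy. Lam obtains a local-in-time result, with Darcy flow and $\chi=\eta$, when the nutrient source is prescribed and the mass source is $\varphi$ times a prescribed function with zero mean.

The work closest to ours is by Riva and Rocca \cite{RR}, who treat the coupled sources \eqref{eq:P} and \eqref{eq:H}. Their theorems have the following limitations.
\begin{itemize}
\item They require $\chi=\eta=0$. Chemotaxis is left there as an open problem.
\item For Problem H they assume $H\le CF/|F'|$ wherever $F'<0$. This forces $H(1)=0$, so the sources disappear in the limit and \eqref{eq:sharp} decouples.
\item Convergence is proved up to a critical time at which one phase is lost. For Problem P this is shown not to happen under smallness conditions on the energy or on the time horizon.
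\end{itemize}

A further limitation is shared by \cite{Chen,Lam,MelRoc,RR}. Several transition layers may collapse onto the same piece of interface, and the varifold formulation then replaces $\theta\kappa$ by $N\theta\kappa$, with an unknown multiplicity $N$. R\"oger and Tonegawa \cite{RT} removed this factor for stationary phase fields in $\R^n$ whose chemical potentials are bounded in $W^{1,q}$ with $q>n$. They pointed out that this misses the Cahn--Hilliard equation, for which $q=2$, and conjectured in \cite[Remark 1.2]{RT} that $q>n/2$ is enough.
\medskip

In this paper we remove these four limitations. Theorem~\ref{thm:P} gives convergence for Problem P on $[0,+\infty)$, for every $\chi\ge0$ and without smallness conditions. Theorem~\ref{thm:H} treats Problem H for all $\chi,\eta\ge0$ and all continuous sources with linear growth. For \eqref{eq:H}, the only event that can end the convergence is that the tumor fills $\Omega$, and with the parameters of \cite{RR} this never occurs. Proposition~\ref{prop:sharp} shows that both theorems are optimal with respect to time. Theorem~\ref{thm:RT} proves the conjecture of R\"oger and Tonegawa, and Theorem~\ref{thm:GT} deduces the Gibbs--Thomson law in \eqref{eq:sharp} with no multiplicity. To our knowledge the latter is new even for the Cahn--Hilliard equation without sources.

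There are two main new ingredients. The first is a bound on the chemical potential which is \emph{linear} in the energy, with a constant that does not depend on the energy (Lemma~\ref{lem:linear}). Like Chen's estimate, it starts from the stress tensor, but it uses the weak $L^1$ bound for singular integrals in place of a regularized test field. It breaks the circularity above by means of Gr\"onwall's lemma.

The second is a way of isolating the outermost of several collapsed layers. We replace the phase field by its monotone envelope in the normal direction. The envelope makes exactly one transition and satisfies the first variation formula as an inequality (Lemma~\ref{lem:envelope}). The idea of looking at the outermost sheet goes back to Sch\"atzle \cite{Sch} and is also the basis of \cite{RT}, where it is carried out with barriers and needs a continuous potential. Our inequality is an integral one and needs no continuity. We combine it with theorems of Tonegawa \cite{Ton} and Menne \cite{Menne}. The rest of the argument follows \cite{Chen,RR}, with the change of variable $\sigma-\eta\varphi$ used in \cite{Lam}.

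Some questions remain open. We do not exclude hidden interfaces, nor do we prove uniqueness of the limit or the sign condition on hidden interfaces which \cite{RT} obtains for $q>n$. We do not decide whether, in Problem P, a phase can reappear after it has vanished. Finally, if $\chi$ and $\eta$ are both positive, Theorem~\ref{thm:GT} is proved only for the potential \eqref{eq:quartic}.
\bigskip

\noindent\textbf{Plan of the paper.} Section~\ref{sec:setting} contains the assumptions, the notions of solution and the statements. The convergence theorems for Problems P and H are proved in Sections~\ref{sec:P} and~\ref{sec:H}; the tools common to both are in Section~\ref{sec:P}. Section~\ref{sec:GT} is devoted to the Gibbs--Thomson law.

\section*{Notation and preliminaries}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$, and $[f]$ for the average of $f$ on $\Omega$. The characteristic function of a set $A$ is $\one_A$, the time slices of a space-time set $Q^C$ are $Q^C_t$, and $\mathrm{Id}$ is the identity matrix. The parameter $\eps$ runs through a sequence tending to $0$, and subsequences are not relabelled. Constants $C,c>0$ do not depend on $\eps$. Sobolev functions are identified with their precise representatives.
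\bigskip

\noindent\textbf{Varifolds.} Let $\mathbb P$ be the unit sphere with antipodal points identified. A varifold is a Radon measure $V$ on $\overline\Omega\times\mathbb P$, or on $U\times\mathbb P$ with $U$ open. Its first variation is
\[
\langle\delta V,Y\rangle:=\int\nabla Y(x):(\mathrm{Id}-\pi\otimes\pi)\d V(x,\pi).
\]
For rectifiable and integral varifolds, and for their mean curvature vector $\mathbf h$, we refer to \cite{Simon}.
\bigskip

\noindent\textbf{Curvature of a phase boundary.} Let $A$ have locally finite perimeter in an open set $U\subseteq\R^n$. Let $\partial^*A$ be its reduced boundary in $U$ and $\nu_A$ its inner normal. We say that $\partial^*A$ is \emph{$C^2$-rectifiable} if it is covered, up to an $\Ha^{n-1}$-null set, by countably many $C^2$ hypersurfaces $M_j$. In this case we set
\[
\kappa_A:=\mathbf h_{M_j}\cdot\nu_A\qquad\text{on }M_j\cap\partial^*A,
\]
where $\mathbf h_{M_j}$ is the classical mean curvature vector. Two $C^2$ hypersurfaces have the same mean curvature vector almost everywhere on their intersection. Hence $\kappa_A$ is defined $\Ha^{n-1}$-almost everywhere and depends only on $A$. It is positive when $A$ is a ball.

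\section{Setting and main results}\label{sec:setting}

Let $\Omega\subseteq\R^d$, $d=2,3$, be bounded, open and connected, with boundary of class $C^{2,1}$. As in \cite{RR}, the potential $F\in C^3(\R)$ is nonnegative, vanishes exactly at $\pm1$, and satisfies
\begin{equation}\label{hyp:F}
F''(u)\ge c|u|^{p-2}\ \text{ for }|u|\ge1-\delta_0,\qquad |F''(u)|\le C(1+|u|^{p-2})\ \text{ for }u\in\R,
\end{equation}
for some $\delta_0\in(0,1)$ and $p\in[3,6)$. For the Gibbs--Thomson law only, we also assume that
\begin{equation}\label{hyp:F1}
F'>0\text{ in }(-1,\gamma)\quad\text{and}\quad F'<0\text{ in }(\gamma,1),\qquad\text{for some }\gamma\in(-1,1).
\end{equation}

In \emph{Problem P} the sources are given by \eqref{eq:P}, with $\chi=\eta\ge0$ and
\begin{equation}\label{hyp:P}
P\in C(\R),\qquad 0\le P(u)\le C(1+|u|^{p-2}).
\end{equation}
In \emph{Problem H} the constants $\chi,\eta\ge0$ are arbitrary, and $R=R(\varphi,\sigma)$, $S=S(\varphi,\sigma)$ are continuous functions with
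\begin{equation}\label{hyp:H}
|R(u,s)|+|S(u,s)|\le C(1+|u|+|s|).
\end{equation}
This includes \eqref{eq:H} for every bounded continuous $H$.

\subsection{Diffuse interface models}

It is convenient to work with
\[
z:=\sigma-\eta\varphi,\qquad g:=\mu+\chi z.
\]
For a solution of \eqref{eq:diffuse} we have
\begin{equation}\label{eq:g}
g=-\eps\Delta\varphi+\frac1\eps F'(\varphi)-\chi\eta\varphi.
\end{equation}
Set $K:=\chi/\eta$ if $\chi\eta>0$, and $K:=(1+\chi^2)/(1+\eta^2)$ otherwise. Then $(\chi-K\eta)^2<4K$, and $K=1$ if $\chi=\eta$. We define
\begin{align*}
e^\eps(u)&:=\frac\eps2|\nabla u|^2+\frac1\eps F(u),\qquad E^\eps(t):=\int_\Omega e^\eps(\varphi^\eps(t))\d x,\\
\mc E^\eps&:=E^\eps-\frac{\chi\eta}2\int_\Omega\big((\varphi^\eps)^2-1\big)\d x+\frac K2\|z^\eps\|_2^2,\\
\mc D&:=\|\nabla\mu\|_2^2+(\chi-K\eta)(\nabla\mu,\nabla z)+K\|\nabla z\|_2^2,\\
\mc W&:=(g-K\eta z,R)+K(z,S).
\end{align*}
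A superscript $\eps$ on $z,g,R,S,\mc D,\mc W$ indicates evaluation at $(\varphi^\eps,\sigma^\eps,\mu^\eps)$. By the choice of $K$, the form $\mc D$ is equivalent to $\|\nabla\mu\|_2^2+\|\nabla z\|_2^2$. In Problem P one has $\mc W=-\|\sqrt{P(\varphi)}(z-\mu)\|_2^2$.

\begin{defi}\label{def:diffuse}
A triple $(\varphi^\eps,\sigma^\eps,\mu^\eps)$ is a solution of Problem P or H if the following hold for every $T>0$.
\begin{itemize}
\item[(1)] $\varphi^\eps,\sigma^\eps\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)^*)$ and $\mu^\eps\in L^2(0,T;H^1(\Omega))$. Moreover $\varphi^\eps\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2(\Omega))$, with $\partial_n\varphi^\eps=0$ on $\partial\Omega$.
\item[(2)] For almost every time, \eqref{eq:g} holds and, for all $\Phi,\Psi\in H^1(\Omega)$,
\begin{equation}\label{eq:weak}
\langle\dot\varphi^\eps,\Phi\rangle+(\nabla\mu^\eps,\nabla\Phi)=(R^\eps,\Phi),\qquad
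\langle\dot\sigma^\eps,\Psi\rangle+(\nabla z^\eps,\nabla\Psi)=(S^\eps,\Psi).
\end{equation}
\item[(3)] $E^\eps$ is continuous and, for all $0\le s\le t$,
\begin{equation}\label{eq:EB}
\mc E^\eps(t)+\int_s^t\mc D^\eps\d\tau=\mc E^\eps(s)+\int_s^t\mc W^\eps\d\tau.
\end{equation}
\end{itemize}
\end{defi}

The balance \eqref{eq:EB} is the sum of the equations \eqref{eq:weak} with $\Phi=g^\eps-K\eta z^\eps$ and $\Psi=Kz^\eps$. The solutions considered in \cite{RR}, whose existence and uniqueness come from \cite{FGR,GLR}, satisfy this definition. For well-posedness results with chemotaxis see \cite{GL}. Our theorems apply to any family of solutions, so we do not discuss the theory at fixed $\eps$ further.

On the initial data we assume
\begin{equation}\label{hyp:data}
E^\eps(0)+\|\sigma^\eps(0)\|_2^2\le C,\qquad |[\varphi^\eps(0)]|\le c_0<1.
\end{equation}
Up to a subsequence, $\varphi^\eps(0)\to\varphi_0=2\cdot\one_{\Omega_0}-1$ and $\sigma^\eps(0)\weak\sigma_0$ in $L^2(\Omega)$, with $0<|\Omega_0|<|\Omega|$.

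\subsection{Sharp interface models}

Let $I=[0,T_*)$ with $T_*\in(0,+\infty]$. Given $Q^C\subseteq I\times\Omega$, we put $\varphi:=2\cdot\one_{Q^C}-1$. For Problem H we set $J:=I$. For Problem P we set
\begin{equation}\label{eq:J}
J:=\big\{t\in I:\ 0<|Q^C_t|<|\Omega|\ \text{ or }\ P(\varphi(t))\not\equiv0\big\}.
\end{equation}
At a time outside $J$ there is neither an interface nor a reaction, so \eqref{eq:sharp} determines $\mu$ only up to a constant. We normalize it to be zero.

\begin{defi}\label{def:varifold}
A quadruple $(Q^C,\sigma,\mu,V)$ is a \emph{varifold solution} of \eqref{eq:sharp} in $I$ with initial data $(\Omega_0,\sigma_0)$ if the following conditions hold.
\begin{itemize}
\item[(a)] $z\in L^2_\loc(I;H^1(\Omega))$, $\mu\in L^2_\loc(J;H^1(\Omega))$, $\mu(t)=0$ for $t\notin J$, and $\nabla\mu$, $R$, $S$ belong to $L^2_\loc(I;L^2(\Omega))$.
\item[(b)] The map $t\mapsto\one_{Q^C_t}$ is continuous in $L^1(\Omega)$ and locally bounded in $BV(\Omega)$. In particular $J$ is open in $I$.
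\item[(c)] There is a measurable family of Radon measures $\lambda^t$ on $\overline\Omega$ with $2\theta|D\one_{Q^C_t}|\le\lambda^t$ for almost every $t\in I$. The measure $V$ on $J\times\overline\Omega\times\mathbb P$ has the form $V^t\d t$, where
\[
V^t=\sum_{i=1}^dc^t_i\,\lambda^t\otimes\delta_{\pi^t_i},\qquad 0\le c^t_i\le1,\qquad\sum_{i=1}^dc^t_i\ge1,\qquad\sum_{i=1}^d\pi^t_i\otimes\pi^t_i=\mathrm{Id},
\]
for some measurable functions $c_i^t(x)$ and $\pi_i^t(x)$.
\item[(d)] For all $\Phi,\Psi\in C^1_c(I\times\overline\Omega)$,
\begin{align*}
\int_I\big({-}(\varphi,\dot\Phi)+(\nabla\mu,\nabla\Phi)-(R,\Phi)\big)\d t&=(\varphi_0,\Phi(0)),\\
\int_I\big({-}(\sigma,\dot\Psi)+(\nabla z,\nabla\Psi)-(S,\Psi)\big)\d t&=(\sigma_0,\Psi(0)).
\end{align*}
\item[(e)] For almost every $t\in J$ and all $Y\in C^1(\overline\Omega;\R^d)$ tangent to $\partial\Omega$,
\[
\langle\delta V^t,Y\rangle=2\int_{Q^C_t}\div(g(t)Y)\d x.
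\]
\item[(f)] With $\mc E(t):=\lambda^t(\overline\Omega)+\frac K2\|z(t)\|_2^2$, for almost all $s\le t$ in $I$,
\[
\mc E(t)+\int_s^t\mc D\d\tau\le\mc E(s)+\int_s^t\mc W\d\tau.
\]
\end{itemize}
\end{defi}

The regularity of $z$ encodes the jump $\llbracket\sigma\rrbracket=2\eta$, and the trace of $z$ on $\Gamma$ is $\frac12(\sigma^C+\sigma^H)$. Thus the Gibbs--Thomson law reads $g=\theta\kappa$. When $\chi=\eta=0$ and $J=I$, a varifold solution is one in the sense of \cite[Definition 1.7]{RR} on every $[0,T]\subseteq I$.

\subsection{Main results}

\begin{thm}[\textbf{Sharp interface limit for Problem P}]\label{thm:P}
Assume \eqref{hyp:F} and \eqref{hyp:P}, and let $(\varphi^\eps,\sigma^\eps,\mu^\eps)$ be solutions of Problem P satisfying \eqref{hyp:data}. Let $I=[0,+\infty)$. There exist a subsequence and a quadruple $(Q^C,\sigma,\mu,V)$ such that, for every $T\in I$:
\begin{itemize}
\item[(I)] $\varphi^\eps\to\varphi$ in $C([0,T];L^q(\Omega))$ for all $q\in[1,p)$, and $\one_{Q^C}\in C^{1/3}([0,T];L^1(\Omega))$;
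\item[(II)] $z^\eps\to z$ weakly in $L^2(0,T;H^1(\Omega))$ and strongly in $L^2(0,T;L^q(\Omega))$ for all $q\in[1,6)$;
\item[(III)] $e^\eps(\varphi^\eps)\d t\d x\to\lambda^t\d t$ weakly as Radon measures on $I\times\overline\Omega$, and $E^\eps(t)\to\lambda^t(\overline\Omega)$ for almost every $t\in I$;
\item[(IV)] $\nabla\mu^\eps\weak\nabla\mu$ in $L^2(0,T;L^2(\Omega))$ and $\mu^\eps\weak\mu$ in $L^2_\loc(J;H^1(\Omega))$;
\item[(V)] $(Q^C,\sigma,\mu,V)$ is a varifold solution in $I$ with initial data $(\Omega_0,\sigma_0)$.
\end{itemize}
If $P(1)$ and $P(-1)$ are both zero or both positive, then $J=[0,+\infty)$.
\end{thm}

\begin{thm}[\textbf{Sharp interface limit for Problem H}]\label{thm:H}
Assume \eqref{hyp:F} and \eqref{hyp:H}, and let $(\varphi^\eps,\sigma^\eps,\mu^\eps)$ be solutions of Problem H satisfying \eqref{hyp:data}. There exist a subsequence, a time $T_*\in(0,+\infty]$ and a quadruple $(Q^C,\sigma,\mu,V)$ such that {\rm(I)--(V)} hold with $I=J=[0,T_*)$. Moreover:
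\begin{itemize}
\item[(VI)] $0<|Q^C_t|<|\Omega|$ for $t<T_*$. If $T_*<+\infty$, then as $t\nearrow T_*$ either $|Q^C_t|\to0$ (\emph{extinction}) or $|Q^C_t|\to|\Omega|$ (\emph{saturation});
\item[(VII)] extinction does not occur if $R(-1,\sigma)\ge0$ almost everywhere in $I\times\Omega$, and saturation does not occur if $R(1,\sigma)\le0$ almost everywhere in $I\times\Omega$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:H}
Let the sources be given by \eqref{eq:H}, where $H\ge0$ is bounded and continuous and $H(-1)=0$. For all $\chi,\eta\ge0$, either $T_*=+\infty$ or the tumor fills $\Omega$ at time $T_*$. If $\eta=0$, $\mc P\le\mc A$ and $0\le\sigma_0\le1$, then $T_*=+\infty$.
\end{cor}

The last case contains the setting of \cite[Theorem 1.10]{RR}, where $\chi=\eta=0$ and $\mc P=\mc A=\mc C=1$, and it allows $H(1)=1$.

The next theorem is stationary and holds in every dimension.

\begin{thm}[\textbf{The conjecture of R\"oger and Tonegawa}]\label{thm:RT}
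Let $U\subseteq\R^n$ be open, $n\ge2$, and let $q>n/2$. Let $F\in C^3(\R)$ satisfy $F(\pm1)=F'(\pm1)=0$, \eqref{hyp:F1}, and $F''(u)\ge c>0$ for $|u|\ge1-\delta_0$. Let $u_\eps\in W^{3,q}_\loc(U)$ and $f_\eps:=-\eps\Delta u_\eps+\frac1\eps F'(u_\eps)$. Assume that
\[
u_\eps\to2\cdot\one_A-1\ \text{ in }L^1_\loc(U),\qquad f_\eps\weak f\ \text{ in }W^{1,q}_\loc(U),
\]
and that $e^\eps(u_\eps)\d x$ converges weakly to a Radon measure $\lambda$ on $U$. Then $\partial^*A$ is $C^2$-rectifiable and
\begin{equation}\label{eq:RT}
\theta\kappa_A=f\qquad\Ha^{n-1}\text{-almost everywhere on }\partial^*A.
\end{equation}
Moreover $\lambda/(2\theta)$ has multiplicity one at $\Ha^{n-1}$-almost every point of $\partial^*A$ where $f\ne0$.
\end{thm}

By Theorem~\ref{thm:menne} below, $\kappa_A$ coincides here with the generalized mean curvature of \cite{Rog}, in terms of which the conjecture is stated.

\begin{thm}[\textbf{Gibbs--Thomson law}]\label{thm:GT}
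In the setting of Theorem~\ref{thm:P} or Theorem~\ref{thm:H}, assume \eqref{hyp:F1}. If $\chi\eta>0$, assume also that $F$ is given by \eqref{eq:quartic}. Then for almost every $t\in J$ the interface $\partial^*Q^C_t$ is $C^2$-rectifiable and
\begin{equation}\label{eq:GT}
\mu(t)+\chi z(t)=\theta\kappa_{Q^C_t}\qquad\Ha^{d-1}\text{-almost everywhere on }\partial^*Q^C_t.
\end{equation}
Furthermore, the interface is contained in an integral varifold in $\Omega$ of mass at most $\lambda^t(\overline\Omega)/(2\theta)$. This varifold has zero mean curvature off the interface, and has multiplicity one almost everywhere on $\partial^*Q^C_t\cap\{g(t)\ne0\}$.
\end{thm}

Neither the time $T_*$ in Theorem~\ref{thm:H} nor the set $J$ in Theorem~\ref{thm:P} can be dispensed with.

\begin{prop}\label{prop:sharp}
Let $\chi=\eta=0$.
\begin{itemize}
\item[(i)] In Corollary~\ref{cor:H} take $H(1)=1$, $\mc C=0$, $\mc P>\mc A$ and $\sigma^\eps(0)\equiv1$. Then
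\[
T_*=\frac2{\mc P-\mc A}\log\frac{|\Omega|}{|\Omega_0|}.
\]
For no $\delta>0$ does a subsequence of $\varphi^\eps$ converge in $L^1((T_*,T_*+\delta)\times\Omega)$ to a function with values in $\{-1,1\}$.
\item[(ii)] Let $\Omega$ be the unit disc, let $F$ be given by \eqref{eq:quartic}, and let $P(u)=(1+u)^+$. Consider radial solutions of Problem P with $\sigma^\eps(0)=0$, $\Omega_0=B_{\rho_0}$ and $E^\eps(0)\to4\pi\theta\rho_0$. If $\rho_0$ is small, the tumor vanishes at a first time $T_0<+\infty$, and $\mu\notin L^2(0,T_0;H^1(\Omega))$.
\end{itemize}
\end{prop}

In (ii), smooth radial data give radial solutions by the uniqueness theorem of \cite{FGR}.

\section{Sharp interface limit for Problem P}\label{sec:P}

In this section we prove Theorem~\ref{thm:P}. Lemma~\ref{lem:linear} and the results of Section~\ref{subsec:comp} do not depend on the form of the sources and will be used again for Problem H.

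\subsection{Uniform bounds}

By \eqref{hyp:F} we have $F(u)\ge c(|u|-1)^2$ and $F(u)\ge c|u|^p-C$. Hence, if $E=\int_\Omega e^\eps(u)\d x$,
\begin{equation}\label{eq:elementary}
\big\||u|-1\big\|_2^2\le C\eps E,\qquad\|u\|_p^p\le C(1+\eps E),\qquad\|u^2-1\|_1\le C\big(\eps E+\sqrt{\eps E}\big).
\end{equation}
It follows that $\mc E^\eps(0)\le C$ and that, for small $\eps$ and a suitable constant $C_1$,
\begin{equation}\label{eq:coercive}
\mc E^\eps+C_1\ge1+\frac12E^\eps+\frac K2\|z^\eps\|_2^2.
\end{equation}
The basic estimate, for both problems, is
\begin{equation}\label{eq:B}
\sup_{[0,T]}\big(E^\eps+\|z^\eps\|_2^2\big)+\int_0^T\big(\mc D^\eps+|\mc W^\eps|+\|R^\eps\|_1^2+\|S^\eps\|_1^2\big)\d t\le C_T.
\end{equation}

\begin{prop}\label{prop:boundsP}
In Problem P, estimate \eqref{eq:B} holds for all $T>0$ and small $\eps$. The functions $h^\eps:=\sqrt{P(\varphi^\eps)}(z^\eps-\mu^\eps)$ are bounded in $L^2(0,+\infty;L^2(\Omega))$.
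\end{prop}
\begin{proof}
Since $\mc W^\eps=-\|h^\eps\|_2^2$, the bounds on $E^\eps$, $z^\eps$, $\mc D^\eps$ and $h^\eps$ follow from \eqref{eq:EB} and \eqref{eq:coercive}. By \eqref{hyp:P} and \eqref{eq:elementary}, $\|R^\eps\|_1=\|S^\eps\|_1\le\|P(\varphi^\eps)\|_1^{1/2}\|h^\eps\|_2\le C\|h^\eps\|_2$.
\end{proof}

To estimate the chemical potential we use the following consequence of the Calder\'on--Zygmund theory.

\begin{lemma}\label{lem:weakL1}
Let $\Omega'\Subset\Omega$ be a connected Lipschitz domain. Let $w$, $B$, $b$ be a function, a matrix field and a vector field in $L^2(\Omega)$ such that $\nabla w=\div B+b$ in the sense of distributions. Then there is $k\in\R$ such that
\[
\big|\{x\in\Omega':|w(x)-k|>s\}\big|\le\frac{C}{s}\big(\|B\|_1+\|b\|_1\big)\qquad\text{for all }s>0,
\]
where $C$ depends only on $\Omega$ and $\Omega'$.
\end{lemma}
\begin{proof}
Put $\Lambda:=\|B\|_1+\|b\|_1$ and extend $B$ and $b$ by zero. Let $\mc N$ be the fundamental solution of $\Delta$, and set
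\[
w_1:=\sum_{i,j}\partial_i\partial_j(\mc N*B_{ij})+\sum_i\partial_i\mc N*b_i.
\]
The operators $\partial_i\partial_j\Delta^{-1}$ are of weak type $(1,1)$, see \cite[Chapter II]{Stein}, and $\nabla\mc N$ is locally integrable. Therefore $|\{x\in\Omega:|w_1|>s\}|\le C\Lambda/s$.

The function $w_2:=w-w_1$ is harmonic in $\Omega$. Fix a radial mollifier $\rho$ whose support has radius less than $\dist(\Omega',\partial\Omega)$. By the mean value property, in $\Omega'$ we have
\[
\nabla w_2=\nabla(w_2*\rho)=\div(B*\rho)+b*\rho-\nabla(w_1*\rho).
\]
The right-hand side is a sum of convolutions of $B$ and $b$ with fixed smooth kernels, namely derivatives of $\rho$ and of $\mc N*\rho$. Thus $|\nabla w_2|\le C\Lambda$ in $\Omega'$, and $|w_2-k|\le C_2\Lambda$ in $\Omega'$ for some $k\in\R$ and some $C_2=C_2(\Omega,\Omega')$. For $s\ge2C_2\Lambda$ the claim follows from the bound on $w_1$. For smaller $s$ it holds because $|\Omega'|$ is finite.
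\end{proof}

For $u\in H^2(\Omega)$ we introduce the stress tensor
\[
\mathbb T^\eps(u):=\Big(e^\eps(u)-\frac{\chi\eta}2(u^2-1)\Big)\mathrm{Id}-\eps\nabla u\otimes\nabla u.
\]
It belongs to $L^2(\Omega)$ because $d\le3$. A direct computation gives
\begin{equation}\label{eq:stress}
\div\mathbb T^\eps(u)=g\nabla u,\qquad\text{where }g=-\eps\Delta u+\frac1\eps F'(u)-\chi\eta u.
\end{equation}
The point of the next lemma, compared with \cite[Lemma 3.4]{Chen}, is that its constant does not depend on a bound for the energy.

\begin{lemma}\label{lem:linear}
For every $m\in(0,1)$ there exist $\delta,C>0$, depending only on $m$, $\Omega$, $F$ and $\chi\eta$, with the following property. Let $\eps\in(0,1]$, $u\in H^2(\Omega)$ and $E:=\int_\Omega e^\eps(u)\d x$. Suppose that the function $g$ in \eqref{eq:stress} belongs to $H^1(\Omega)$, that $|[u]|\le m$, and that $\eps E\le\delta$. Then
\[
\|g\|_2\le C\big(1+E+\|\nabla g\|_2\big).
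\]
\end{lemma}
\begin{proof}
Let $a:=(1-m)|\Omega|/8$. By \eqref{eq:elementary}, $u$ is within $C\sqrt\delta$ of a $\{-1,1\}$-valued function in $L^2(\Omega)$. So, if $\delta$ is small, each of the sets $\{u\ge1/2\}$ and $\{u\le-1/2\}$ has measure at least $2a$. Fix a connected Lipschitz domain $\Omega'\Subset\Omega$ with $|\Omega\setminus\Omega'|\le a$. Both sets meet $\Omega'$ in measure at least $a$.

By \eqref{eq:stress},
\[
\nabla\big([g]u\big)=\div B+b,\qquad B:=\mathbb T^\eps(u)-(g-[g])\,u\,\mathrm{Id},\qquad b:=u\nabla g.
\]
Since $\|u\|_2\le C$, the Poincar\'e inequality gives $\|B\|_1+\|b\|_1\le C(1+E+\|\nabla g\|_2)$. For any $k\in\R$, the inequality $|[g]u-k|\ge|[g]|/2$ holds on the whole of at least one of the two sets above. If $[g]\neq0$, Lemma~\ref{lem:weakL1} with $s=|[g]|/4$ therefore yields
\[
a\,|[g]|\le C\big(1+E+\|\nabla g\|_2\big).
\]
We conclude by the Poincar\'e inequality.
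\end{proof}

Finally, we quote Chen's estimate of the discrepancy \cite[Theorem 3.6]{Chen}. For every small $\delta>0$ there exist $\eps_\delta,M_\delta>0$ such that, for $\eps\le\eps_\delta$ and $u\in H^2(\Omega)$ with $\partial_nu=0$ on $\partial\Omega$,
\begin{equation}\label{eq:chen}
\int_\Omega\Big(\frac\eps2|\nabla u|^2-\frac1\eps F(u)\Big)^+\d x\le\delta\int_\Omega e^\eps(u)\d x+\eps M_\delta\Big\|{-}\eps\Delta u+\frac1\eps F'(u)\Big\|_2^2.
\end{equation}

\subsection{Compactness}\label{subsec:comp}

Here $I=[0,T_*)$, and we assume that \eqref{eq:B} holds for every $T<T_*$ and all $\eps$ small enough, depending on $T$. Diagonal subsequences are taken without mention.

\begin{prop}\label{prop:compact}
Along a subsequence, the convergences in {\rm(I)--(III)} hold, and $\mc E^\eps(t)\to\mc E(t)$ for almost every $t\in I$. The limit satisfies {\rm(b)} and $2\theta|D\one_{Q^C_t}|\le\lambda^t$ for almost every $t$. If $\dot\varphi\in L^2(0,T;H^1(\Omega)^*)$, then $\one_{Q^C}\in C^{1/3}([0,T];L^1(\Omega))$.
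\end{prop}
\begin{proof}
Fix $T<T_*$. Since $L^1(\Omega)\subseteq H^2(\Omega)^*$, equations \eqref{eq:weak} show that $\dot\varphi^\eps$ and $\dot z^\eps$ are bounded in $L^2(0,T;H^2(\Omega)^*)$. The Aubin--Lions lemma gives (II), and the Ascoli--Arzel\`a theorem gives $\varphi^\eps\to\varphi$ in $C([0,T];H^2(\Omega)^*)$.

Let $W(u):=\int_{-1}^{\bar u}\sqrt{2F(r)}\d r$, where $\bar u$ is the projection of $u$ on $[-1,1]$. Then $W$ maps $[-1,1]$ homeomorphically onto $[0,2\theta]$, and
\begin{equation}\label{eq:MM}
|\nabla W(\varphi^\eps)|\le e^\eps(\varphi^\eps).
\end{equation}
Let $t_\eps\to t$ in $[0,T]$. By \eqref{eq:MM}, compactness in $BV(\Omega)$ and \eqref{eq:elementary}, every subsequence of $\varphi^\eps(t_\eps)$ has a further subsequence which converges in $L^q(\Omega)$, $q<p$, to a function with values in $\{-1,1\}$. This function must be $\varphi(t)$. Hence $\varphi=2\cdot\one_{Q^C}-1$, the map $\varphi$ is continuous in $L^q(\Omega)$, and the convergence is uniform in time. By lower semicontinuity, $2\theta|D\one_{Q^C_t}|(\Omega)\le\liminf E^\eps(t)$ for every $t$. This proves (b).

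By \eqref{eq:EB} and \eqref{eq:B}, $\mc E^\eps$ is bounded in $BV(0,T)$, so a subsequence converges pointwise. We may also assume that $z^\eps(t)\to z(t)$ in $L^2(\Omega)$ for almost every $t$. Using \eqref{eq:elementary}, we find that $E^\eps$ converges boundedly almost everywhere. The weak limit of $e^\eps(\varphi^\eps)\d t\d x$ therefore has the form $\lambda^t\d t$, with $\lambda^t(\overline\Omega)=\lim E^\eps(t)$. The inequality $2\theta|D\one_{Q^C_t}|\le\lambda^t$ follows from \eqref{eq:MM}, lower semicontinuity and Fatou's lemma.

For the last claim let $w:=\varphi(t)-\varphi(s)$. Extend $w$ to $\R^d$ with bounded norms in $BV$ and $L^\infty$, and let $w_r$ be its mollification at scale $r\le1$. Then $\|w-w_r\|_1\le Cr$ and $\|\nabla w_r\|_2^2\le\|\nabla w_r\|_\infty\|\nabla w_r\|_1\le C/r$. Hence
\[
2\|w\|_1=(w,w-w_r)+(w,w_r)\le Cr+Cr^{-1/2}|t-s|^{1/2}.
\]
For $|t-s|\le1$ we choose $r=|t-s|^{1/3}$.
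\end{proof}

The varifold is constructed as in \cite{Chen,RR}.

\begin{prop}\label{prop:varifold}
Suppose in addition that $J$ is open in $I$ and that $\mu^\eps\weak\mu$ in $L^2_\loc(J;H^1(\Omega))$. Then there is a measure $V$ satisfying {\rm(c)} and {\rm(e)}.
\end{prop}
\begin{proof}
We have $g^\eps\weak g$ in $L^2_\loc(J;H^1(\Omega))$. In particular $g^\eps+\chi\eta\varphi^\eps$ is bounded in $L^2_\loc(J;L^2(\Omega))$, and \eqref{eq:chen} gives
\[
\big(\eps|\nabla\varphi^\eps|^2-e^\eps(\varphi^\eps)\big)^+\to0\qquad\text{in }L^1_\loc(J;L^1(\Omega)).
\]
So, along a subsequence, $\eps\nabla\varphi^\eps\otimes\nabla\varphi^\eps\d t\d x$ converges on $J\times\overline\Omega$ to $\mathbb G\,\lambda^t\d t$, where $\mathbb G$ is symmetric and nonnegative, with $\tr\mathbb G\le1$. Write $\mathbb G=\sum_i\alpha_i\,\pi_i\otimes\pi_i$ with a measurable orthonormal frame $(\pi_i)$, and set $c_i:=\alpha_i+(1-\tr\mathbb G)/(d-1)$. Then the conditions in (c) hold and
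\[
\sum_ic_i(\mathrm{Id}-\pi_i\otimes\pi_i)=\mathrm{Id}-\mathbb G.
\]
Let $Y\in C^1(\overline\Omega;\R^d)$ be tangent to $\partial\Omega$. By \eqref{eq:stress} and $\partial_n\varphi^\eps=0$,
\[
\int_\Omega\mathbb T^\eps(\varphi^\eps):\nabla Y\d x=-\int_\Omega g^\eps\nabla\varphi^\eps\cdot Y\d x=\int_\Omega(1+\varphi^\eps)\div(g^\eps Y)\d x.
\]
We multiply by a function in $C_c(J)$, integrate in time and let $\eps\to0$. The term containing $(\varphi^\eps)^2-1$ vanishes by \eqref{eq:elementary}. Letting $Y$ vary in a countable dense set, we obtain (e).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:P}}

By Proposition~\ref{prop:boundsP}, we may apply Proposition~\ref{prop:compact} with $I=[0,+\infty)$. From (I) and \eqref{hyp:P} we get
\begin{equation}\label{eq:sqrtP}
\sqrt{P(\varphi^\eps)}\to\sqrt{P(\varphi)}\qquad\text{in }C([0,T];L^2(\Omega)).
\end{equation}
Define $J$ by \eqref{eq:J}. We claim that $\mu^\eps$ is bounded in $L^2_\loc(J;H^1(\Omega))$. Let $t_0\in J$. If both phases are present at time $t_0$, then $|[\varphi^\eps(t)]|\le m<1$ for $t$ near $t_0$ and small $\eps$, and Lemma~\ref{lem:linear} gives the bound near $t_0$. Otherwise, \eqref{eq:sqrtP} shows that $\int_\Omega\sqrt{P(\varphi^\eps(t))}\d x\ge c$ for $t$ near $t_0$ and small $\eps$. With $y:=z^\eps-\mu^\eps$ we then have
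\[
c\,|[y]|\le\|h^\eps\|_1+\big\|\sqrt{P(\varphi^\eps)}\big\|_2\,\|y-[y]\|_2\le C\big(\|h^\eps\|_2+\|\nabla y\|_2\big),
\]
and the claim follows again.

We may thus assume that $\mu^\eps\weak\mu$ in $L^2_\loc(J;H^1(\Omega))$, and we set $\mu:=0$ outside $J$. We may also assume that $\mu^\eps-[\mu^\eps]\weak\mu_0$ in $L^2_\loc(I;H^1(\Omega))$ and $h^\eps\weak h$ in $L^2(I;L^2(\Omega))$. At times in $J$ we have $\nabla\mu_0=\nabla\mu$ and, by \eqref{eq:sqrtP}, $h=\sqrt{P(\varphi)}(z-\mu)$. At the other times $P(\varphi)=0$. Consequently, in the sense of distributions up to the boundary,
\[
R^\eps=\sqrt{P(\varphi^\eps)}\,h^\eps\to\sqrt{P(\varphi)}\,h=P(\varphi)(z-\mu)=R.
\]
Since $P(\varphi)$ is bounded, $R\in L^2(I;L^2(\Omega))$.

Passing to the limit in \eqref{eq:weak} we obtain (d), with $\nabla\mu_0$ in place of $\nabla\mu$. In particular $\dot\varphi\in L^2_\loc(I;H^1(\Omega)^*)$, which completes (I). For $\Phi\in H^1(\Omega)$, the absolutely continuous function $t\mapsto(\varphi(t),\Phi)$ takes at most two values on $I\setminus J$. Its derivative therefore vanishes almost everywhere on that set. As $R=0$ there, we get $(\nabla\mu_0(t),\nabla\Phi)=0$ for almost every $t\notin J$. By separability, $\nabla\mu_0=0=\nabla\mu$ outside $J$. This proves (a), (d) and (IV).

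Conditions (c) and (e) follow from Proposition~\ref{prop:varifold}. To obtain (f), we pass to the limit in \eqref{eq:EB} at times $s,t$ where $\mc E^\eps\to\mc E$. We use the weak lower semicontinuity of $\int\mc D^\eps$ and of $\int\|h^\eps\|_2^2$, and the inequality $-\mc W\le\|h\|_2^2$.

If $P(\pm1)>0$, then $J=I$ by definition. If $P(\pm1)=0$, then $R=0$, and (d) gives $|Q^C_t|=|\Omega_0|$ for all $t$. So $J=I$ in this case too.\qed

\section{Sharp interface limit for Problem H}\label{sec:H}

We now prove Theorem~\ref{thm:H}. The term $\mc W^\eps$ has no sign, and by Lemma~\ref{lem:linear} it is controlled by the energy times $1+\|\sigma^\eps\|_2$. To obtain a linear Gr\"onwall inequality, we first estimate the nutrient without using the energy balance.

\subsection{Uniform bounds}

Let $\mathsf A$ be the operator $-\Delta$ in $L^2(\Omega)$ with Neumann conditions, and define
\[
\tau^\eps:=\inf\{t\ge0:E^\eps(t)\ge\eps^{-1/2}\}\in(0,+\infty],\qquad T^\eps:=\min\{T,\tau^\eps\}.
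\]
Up to time $\tau^\eps$ we have $\eps E^\eps\le\sqrt\eps$. By \eqref{eq:elementary} and \eqref{hyp:H} this gives $\|\varphi^\eps\|_2\le C$ and
\begin{equation}\label{eq:a}
\|z^\eps\|_2+\|R^\eps\|_2+\|S^\eps\|_2\le Ca^\eps,\qquad a^\eps:=1+\|\sigma^\eps\|_2.
\end{equation}

\begin{lemma}\label{lem:sigma}
For every $T>0$ we have $\int_0^{T^\eps}(a^\eps)^2\d t\le Ce^{CT}$, with $C$ independent of $T$.
\end{lemma}
\begin{proof}
Let $\psi:=(1+\mathsf A)^{-1}\sigma^\eps$ and $y:=(\sigma^\eps,\psi)=\|\psi\|_{H^1(\Omega)}^2$. We have $(\nabla z^\eps,\nabla\psi)=(z^\eps,\sigma^\eps-\psi)$. Taking $\Psi=\psi$ in \eqref{eq:weak}, we find for almost every $t<\tau^\eps$
\[
\frac12\dot y+\|\sigma^\eps\|_2^2=y+\eta(\varphi^\eps,\sigma^\eps-\psi)+(S^\eps,\psi)\le\frac12\|\sigma^\eps\|_2^2+C(1+y).
\]
The claim follows from Gr\"onwall's lemma and \eqref{hyp:data}.
\end{proof}

\begin{lemma}\label{lem:energyH}
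Let $T>0$ and $m_0\in(0,1)$. Suppose that $|[\varphi^\eps]|\le m_0$ on $[0,T^\eps]$ for all small $\eps$. Then, for small $\eps$, we have $\tau^\eps>T$, estimate \eqref{eq:B} holds, and $\mu^\eps$ is bounded in $L^2(0,T;H^1(\Omega))$.
\end{lemma}
\begin{proof}
For small $\eps$, Lemma~\ref{lem:linear} applies at almost every time in $[0,T^\eps]$. It gives
\begin{equation}\label{eq:gH}
\|g^\eps\|_2\le C\big(1+E^\eps+\sqrt{\mc D^\eps}\big).
\end{equation}
Let $y:=\mc E^\eps+C_1$. By \eqref{eq:a}, \eqref{eq:gH} and \eqref{eq:coercive},
\[
|\mc W^\eps|\le Ca^\eps\|g^\eps\|_2+C(a^\eps)^2\le\frac12\mc D^\eps+Ca^\eps y+C(a^\eps)^2.
\]
The energy balance then yields
\[
y(t)+\frac12\int_0^t\mc D^\eps\d\tau\le C+C\int_0^t\big(a^\eps y+(a^\eps)^2\big)\d\tau\qquad\text{for }t\le T^\eps.
\]
By Lemma~\ref{lem:sigma} and Gr\"onwall's lemma, the left-hand side is bounded on $[0,T^\eps]$ independently of $\eps$. Since $E^\eps$ is continuous, this forces $\tau^\eps>T$ for small $\eps$. The remaining bounds follow from \eqref{eq:a}, \eqref{eq:gH} and $\mu^\eps=g^\eps-\chi z^\eps$.
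\end{proof}

\subsection{Compactness}

Let $m^\eps(t):=[\varphi^\eps(\min\{t,\tau^\eps\})]$. Taking $\Phi=1$ in \eqref{eq:weak}, we see that $|\dot m^\eps|\le Ca^\eps$ before $\tau^\eps$, while $\dot m^\eps=0$ afterwards. By Lemma~\ref{lem:sigma}, a subsequence of $m^\eps$ converges locally uniformly on $[0,+\infty)$ to a continuous function $m$, with $|m(0)|\le c_0$. We define
\[
T_*:=\inf\{t\ge0:|m(t)|=1\}\in(0,+\infty].
\]
Lemma~\ref{lem:energyH} applies to every $T<T_*$. Hence Propositions~\ref{prop:compact} and~\ref{prop:varifold} hold with $I=J=[0,T_*)$, and $m(t)=[\varphi(t)]$ on $I$. Moreover $\sigma^\eps=z^\eps+\eta\varphi^\eps\to\sigma$ in $L^2((0,T)\times\Omega)$. By \eqref{hyp:H} and the continuity of $R$ and $S$,
\begin{equation}\label{eq:RS}
R^\eps\to R(\varphi,\sigma),\qquad S^\eps\to S(\varphi,\sigma)\qquad\text{in }L^2((0,T)\times\Omega).
\end{equation}
If $T_*<+\infty$, the bound of Lemma~\ref{lem:sigma} is uniform for $T<T_*$, so that
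\begin{equation}\label{eq:uptoT}
\sigma,\ S\in L^2((0,T_*)\times\Omega).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:H}}

By \eqref{eq:RS} we can pass to the limit in \eqref{eq:weak}, which gives (d). We also have $\int_s^t\mc W^\eps\to\int_s^t\mc W$, since $g^\eps$ and $z^\eps$ converge weakly and the sources converge strongly. So (f) follows from \eqref{eq:EB} by lower semicontinuity. This proves (I)--(V). Statement (VI) follows from the definition of $T_*$ and the continuity of $m$.

We prove the first half of (VII); the second is obtained by exchanging the two phases. Assume that $R(-1,\sigma)\ge0$, that $T_*<+\infty$, and that $v(t):=|Q^C_t|\to0$ as $t\nearrow T_*$. By (d) and \eqref{hyp:H},
\[
2\dot v=\int_\Omega R\d x\ge-C\int_{Q^C_t}(1+|\sigma|)\d x.
\]
For small $s>0$ let $t_0:=T_*-s$ and $M:=\sup_{(t_0,T_*)}v>0$. Integrating up to $T_*$, we get
\begin{equation}\label{eq:M}
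M\le C\int_{t_0}^{T_*}\int_{Q^C_t}(1+|\sigma|)\d x\d t.
\end{equation}
Since $\mathsf A$ annihilates constants, (d) says that $\dot\sigma+\mathsf A\sigma=S+2\eta\mathsf A\one_{Q^C}$. Expanding in eigenfunctions of $\mathsf A$, for $t\in(t_0,T_*)$ we obtain $\sigma=\sigma_1+\sigma_2+\sigma_3$, where
\begin{gather*}
\sigma_1(t):=e^{-t\mathsf A}\sigma_0+\int_0^te^{-(t-\tau)\mathsf A}S(\tau)\d\tau,\\
\sigma_2(t):=2\eta\int_0^{t_0}\mathsf Ae^{-(t-\tau)\mathsf A}\one_{Q^C_\tau}\d\tau,\qquad
\sigma_3(t):=2\eta\int_{t_0}^t\mathsf Ae^{-(t-\tau)\mathsf A}\one_{Q^C_\tau}\d\tau.
\end{gather*}
The last integral is understood coefficient by coefficient. We use the following standard consequences of the Gaussian bounds for the Neumann heat kernel, valid for $0<t\le T_*$; see \cite[Chapter 6]{Ouh}:
\[
\|e^{-t\mathsf A}w\|_\infty\le Ct^{-d/4}\|w\|_2,\qquad\|\mathsf Ae^{-t\mathsf A}w\|_\infty\le Ct^{-1}\|w\|_\infty.
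\]
As $d\le3$, the first bound and \eqref{eq:uptoT} give $\sigma_1\in L^1(0,T_*;L^\infty(\Omega))$. The second gives $\|\sigma_2(t)\|_\infty\le C\log\frac{T_*}{t-t_0}$. Finally, for each eigenvalue $\beta\ge0$ the kernel $\beta e^{-\beta t}$ has integral at most one on $(0,+\infty)$. Young's inequality therefore yields
\[
\|\sigma_3\|_{L^2((t_0,T_*)\times\Omega)}\le2\eta\|\one_{Q^C}\|_{L^2((t_0,T_*)\times\Omega)}\le2\eta\sqrt{sM}.
\]
We insert these bounds in \eqref{eq:M}, using the Cauchy--Schwarz inequality for $\sigma_3$, and obtain
\[
M\le CM\Big(s+s\log\frac{T_*}s+\int_{T_*-s}^{T_*}\|\sigma_1(t)\|_\infty\d t\Big),
\]
with $C$ independent of $s$. The bracket tends to zero with $s$, which contradicts $M>0$.\qed

\begin{proof}[Proof of Corollary~\ref{cor:H}]
Since $R(-1,\cdot)=0$, extinction does not occur. If $\eta=0$, then $\dot\sigma-\Delta\sigma=-\mc CH(\varphi)\sigma$, and $0\le\sigma\le1$ by the maximum principle. Hence $R(1,\sigma)\le0$ when $\mc P\le\mc A$, and saturation does not occur either.
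\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}{\rm(i)}]
Here $\sigma^\eps\equiv1$. With $v(t):=|Q^C_t|$, condition (d) gives $2\dot v=(\mc P-\mc A)v$, whence the value of $T_*$. For each $\eps$,
\[
\frac{\mathrm d}{\mathrm dt}[\varphi^\eps]=(\mc P-\mc A)[H(\varphi^\eps)]\ge0.
\]
Thus any limit on $(T_*,T_*+\delta)$ has average at least $1$. If it takes values in $\{-1,1\}$, it is identically $1$. The last identity then gives $0=\mc P-\mc A$ in the limit, a contradiction.
\end{proof}

\section{The Gibbs--Thomson law}\label{sec:GT}

We first prove Theorem~\ref{thm:RT}, and then apply it at fixed times. Points of $\R^n$ are written $x=(y,s)\in\R^{n-1}\times\R$. We denote by $\nabla'$ and $\div'$ the operators in $y$, and by $\omega'$ the first $n-1$ components of a vector $\omega$.

\subsection{Preliminary results}

Theorem~\ref{thm:RT} is local, and we may lower $q$ so that $n/2<q<n$. We may also assume that $u_\eps$ is smooth. Indeed, we can replace $u_\eps$ by a mollification so fine that, on a given relatively compact subset of $U$, the changes of $u_\eps$ in $C^1$, of $e^\eps(u_\eps)$ in $L^1$ and of $f_\eps$ in $W^{1,q}$ are less than $\eps$. This is possible because $W^{3,q}_\loc\subseteq C^1$ and $F\in C^3$.

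\begin{lemma}\label{lem:sup}
For every compact set $X\subseteq U$ we have $\limsup_{\eps\to0}\max_X|u_\eps|\le1$.
\end{lemma}
\begin{proof}
Let $w:=(u_\eps-1)^+$. Since $F'(u)\ge c(u-1)$ for $u\ge1$, we have $-\eps^2\Delta w+cw\le\eps|f_\eps|$ in the sense of distributions. Let $\zeta\in C^\infty_c(U)$ be nonnegative and equal to $1$ near $X$. Then
\[
(-\eps^2\Delta+c)(\zeta w)\le\eps\zeta|f_\eps|-2\eps^2\div(w\nabla\zeta)+\eps^2w\Delta\zeta.
\]
The functions $\zeta f_\eps$ are bounded in $L^{q^*}$, where $q^*=nq/(n-q)>n$. The fundamental solution $\mc Y$ of $-\Delta+c$ is positive and belongs to $L^{(q^*)'}(\R^n)$, and both $\mc Y$ and $\nabla\mc Y$ decay exponentially. Convolving with $\eps^{-n}\mc Y(\cdot/\eps)$, we get
\[
\max_Xw\le C\eps^{1-n/q^*}+Ce^{-c'/\eps}\|w\|_{L^1(\supp\zeta)}\to0.
\]
The function $(-u_\eps-1)^+$ is treated in the same way.
\end{proof}

Since the $u_\eps$ are locally uniformly bounded, the main theorem of \cite{Ton} applies. We write $\nu_\eps:=\nabla u_\eps/|\nabla u_\eps|$ where $\nabla u_\eps\ne0$, and $\Sigma:=\supp\lambda$.

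\begin{thm}[Tonegawa \cite{Ton}]\label{thm:ton}
Under the assumptions above, the following hold.
\begin{itemize}
\item[(i)] The measures $\eps|\nabla u_\eps|^2\d x$, $\frac2\eps F(u_\eps)\d x$ and $\sqrt{2F(u_\eps)}|\nabla u_\eps|\d x$ all converge to $\lambda$.
\item[(ii)] The varifolds $\sqrt{2F(u_\eps)}|\nabla u_\eps|\d x\otimes\delta_{\pm\nu_\eps}$ converge to a varifold $V$ such that $V/(2\theta)$ is integral. Its multiplicity $N$ is odd $\Ha^{n-1}$-almost everywhere on $\partial^*A$.
\item[(iii)] $u_\eps\to2\cdot\one_A-1$ locally uniformly in $U\setminus\Sigma$.
\item[(iv)] $V$ has mean curvature $\mathbf h\in L^{q(n-1)/(n-q)}_\loc(\lambda)$, equal to $\frac{f}{N\theta}\nu_A$ on $\partial^*A$ and to zero elsewhere.
\end{itemize}
\end{thm}

By (i), $\frac1\eps\big(\eps|\nabla u_\eps|-\sqrt{2F(u_\eps)}\big)^2\to0$ in $L^1_\loc(U)$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:equi}
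\big|\eps|\nabla u_\eps|-\sqrt{2F(u_\eps)}\big|\,|\nabla u_\eps|\to0\qquad\text{in }L^1_\loc(U).
\end{equation}
The exponent in (iv) exceeds $n-1$. So we can use the following special case of \cite[Theorems 1 and 2]{Menne}.

\begin{thm}[Menne \cite{Menne}]\label{thm:menne}
Consider an integral $(n-1)$-varifold in $U$ with weight $\lambda$, whose first variation is given by a mean curvature $\mathbf h\in L^\ell_\loc(\lambda)$ with $\ell>n-1$. Then $\lambda$ is concentrated on countably many $C^2$ hypersurfaces $M_j$, and $\mathbf h=\mathbf h_{M_j}$ holds $\lambda$-almost everywhere on $M_j$. If $\Pi_x$ is the projection on the approximate tangent plane at $x$, then for $\lambda$-almost every $x_0$
\begin{equation}\label{eq:tilt}
\int_{B_r(x_0)}|\Pi_x-\Pi_{x_0}|^2\d\lambda(x)=O(r^{n+1})\qquad\text{as }r\to0.
\end{equation}
\end{thm}

Together, the two theorems show that $\partial^*A$ is $C^2$-rectifiable and that
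\begin{equation}\label{eq:withN}
N\theta\kappa_A=f\qquad\Ha^{n-1}\text{-almost everywhere on }\partial^*A.
\end{equation}
It remains to prove the same identity without $N$.

\subsection{The monotone envelope}

In the next lemma $\eps$ is fixed.

\begin{lemma}\label{lem:envelope}
Let $B'\subseteq\R^{n-1}$ be a ball and $Z:=B'\times(-h,h)$. Let $u\in C^2(\overline Z)$ and $f:=-\eps\Delta u+\frac1\eps F'(u)$. Define
\[
v(y,s):=\min_{s\le\tau\le h}u(y,\tau).
\]
Then $v$ is Lipschitz, $\partial_sv\ge0$, and almost everywhere in $\{\partial_sv>0\}$ we have $v=u$ and $\nabla v=\nabla u$. For every nonnegative $\zeta\in C^\infty_c(B')$,
\begin{equation}\label{eq:envelope}
\int_Zf\,\zeta\,\partial_sv\d x\le\eps\int_Z\partial_sv\,\nabla'u\cdot\nabla'\zeta\d x+\int_{B'}\zeta\,\big(e^\eps(u)(y,h)+e^\eps(u)(y,-h)\big)\d y.
\end{equation}
\end{lemma}
\begin{proof}
Clearly $v$ is nondecreasing in $s$. Since $v(y,s)=\min_{0\le\vartheta\le1}u(y,s+\vartheta(h-s))$, it is the minimum of a family of functions bounded in $C^2(\overline Z)$. Hence it is Lipschitz and semiconcave. In particular $\nabla v\in BV_\loc(Z)$ and the singular part of $\Delta v$ is nonpositive. So $\Delta v\le a\d x$, where $a\in L^1_\loc(Z)$ is the density of the absolutely continuous part.

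If $v(y,s)<u(y,s)$, then $v(y,\cdot)$ is constant near $s$. Therefore $\{\partial_sv>0\}\subseteq\{v=u\}$. By the locality of approximate differentials \cite[Proposition 3.73 and Theorem 3.83]{AFP}, we have $\nabla v=\nabla u$ and $a=\Delta u$ almost everywhere on $\{v=u\}$. Thus
\begin{equation}\label{eq:contact}
\Big({-}\eps a+\frac1\eps F'(v)\Big)\partial_sv=f\,\partial_sv\qquad\text{almost everywhere in }Z.
\end{equation}

Every smooth function $w$ satisfies
\[
\partial_s\big(e^\eps(w)-\eps(\partial_sw)^2\big)-\eps\div'(\partial_sw\,\nabla'w)=\Big({-}\eps\Delta w+\frac1\eps F'(w)\Big)\partial_sw.
\]
We apply this to a mollification $w=v*\rho_\delta$. Since $\partial_sw\ge0$ and $\Delta w\le a*\rho_\delta$, the right-hand side is at least $(-\eps\,a*\rho_\delta+F'(w)/\eps)\,\partial_sw$. As $\delta\to0$, we have $a*\rho_\delta\to a$ in $L^1_\loc(Z)$, while $\nabla w\to\nabla v$ boundedly almost everywhere. By \eqref{eq:contact} we conclude that, in the sense of distributions,
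\[
\partial_s\big(e^\eps(v)-\eps(\partial_sv)^2\big)-\eps\div'(\partial_sv\,\nabla'u)\ge f\,\partial_sv.
\]

We test this inequality with $\zeta(y)\min\{1,(h-|s|)/\delta\}$. The first term produces
\[
\frac1\delta\int_{h-\delta}^h\int_{B'}\zeta\,\big(e^\eps(v)-\eps(\partial_sv)^2\big)\d y\d s+\frac1\delta\int_{-h}^{-h+\delta}\int_{B'}\zeta\,\big(\eps(\partial_sv)^2-e^\eps(v)\big)\d y\d s.
\]
Let $(y,s)$ be a point of differentiability of $v$, and let $\tau\in[s,h]$ realize the minimum. Then $v(\cdot,s)\le u(\cdot,\tau)$ with equality at $y$, so $\nabla'v(y,s)=\nabla'u(y,\tau)$. Hence the first bracket is at most $e^\eps(u)(y,\tau)$, which tends uniformly to $e^\eps(u)(y,h)$ as $\delta\to0$. The second bracket is at most $\frac\eps2(\partial_sv)^2\le e^\eps(u)(y,s)$. Letting $\delta\to0$, we obtain \eqref{eq:envelope}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:RT}}

It is enough to show that
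\begin{equation}\label{eq:onesided}
f\le\theta\kappa_A\qquad\Ha^{n-1}\text{-almost everywhere on }\partial^*A.
\end{equation}
Indeed, the assumptions are preserved when $u_\eps$, $f_\eps$, $F$, $A$ are replaced by $-u_\eps$, $-f_\eps$, $F(-\,\cdot)$, $U\setminus A$. Since $\kappa_{U\setminus A}=-\kappa_A$, the opposite inequality follows from \eqref{eq:onesided}, and \eqref{eq:RT} is proved. Comparing \eqref{eq:RT} with \eqref{eq:withN}, we then get $(N-1)f=0$ almost everywhere on $\partial^*A$.
\smallskip

\emph{Step 1. Choice of the point.} Passing to a subsequence, we assume that $|\nabla f_\eps|\weak G$ in $L^q_\loc(U)$. For $\Ha^{n-1}$-almost every $x_0\in\partial^*A$, estimate \eqref{eq:tilt} holds together with the following properties.
\begin{itemize}
\item The point $x_0$ belongs to one of the hypersurfaces $M=M_j$, and $\kappa_A(x_0)=\mathbf h_M(x_0)\cdot\nu_A(x_0)$. The tangent planes at $x_0$ of $M$ and of $\lambda$ both equal $\nu_A(x_0)^\perp$. Moreover
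\begin{equation}\label{eq:density}
\lambda(B_r(x_0))=O(r^{n-1}),\qquad\lambda(B_r(x_0)\setminus M)=o(r^{n-1}).
\end{equation}
These are standard properties of rectifiable measures.
\item The points of $\Sigma\cap B_r(x_0)$ lie within distance $o(r)$ of $x_0+\nu_A(x_0)^\perp$. This follows from \cite[Lemma 17.11]{Simon}, because $\mathbf h$ is integrable to a power larger than $n-1$.
\item We have
\begin{equation}\label{eq:lebesgue}
\int_{B_r(x_0)}\Big(\frac{|f-f(x_0)|}r+G\Big)\d x=o(r^{n-1}).
\end{equation}
Indeed, $\Ha^{n-1}$-almost every point is a Lebesgue point of $f$, and a locally integrable function has zero $(n-1)$-dimensional density $\Ha^{n-1}$-almost everywhere; see \cite[Sections 2.4 and 4.8]{EG}.
\end{itemize}
Fix such a point and choose coordinates in which $x_0=0$ and $\nu_A(0)=e_n$. Near $0$, $M$ is the graph of a $C^2$ function $\psi$ with $\psi(0)=0$ and $\nabla'\psi(0)=0$. If $L$ is its Hessian at $0$, then $\kappa_A(0)=\tr L$.

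Let $B'_r$ be the ball of radius $r$ in $\R^{n-1}$, and let $Z_r:=B'_r\times(-r,r)$. Fix a nonnegative $\zeta\in C^\infty_c(B'_1)$ with integral one, and put $\zeta_r(y):=\zeta(y/r)$. We first keep $r$ fixed and small, and let $\eps\to0$.
\smallskip

\emph{Step 2. The envelope makes one transition.} For small $r$, the compact sets $\overline{B'_r}\times[r/2,r]$ and $\overline{B'_r}\times[-r,-r/2]$ do not meet $\Sigma$. Hence the energy of $u_\eps$ on them tends to zero. By Theorem~\ref{thm:ton}(iii), $u_\eps$ converges uniformly to a constant on each. These constants are $1$ and $-1$ respectively, because the blow-up of $A$ at $0$ is the upper half-space. We choose $h_\eps\in(r/2,r)$ such that
\begin{equation}\label{eq:caps}
\int_{B'_r}\big(e^\eps(u_\eps)(y,h_\eps)+e^\eps(u_\eps)(y,-h_\eps)\big)\d y\to0.
\end{equation}
Let $v_\eps$ be the envelope of $u_\eps$ in $Z^\eps:=B'_r\times(-h_\eps,h_\eps)$. Then $v_\eps(\cdot,h_\eps)\to1$ uniformly. By Lemma~\ref{lem:sup}, $v_\eps(\cdot,-h_\eps)\to-1$ uniformly as well. So, uniformly in $y\in B'_r$,
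\begin{equation}\label{eq:onelayer}
\int_{-h_\eps}^{h_\eps}\partial_sv_\eps\d s\to2,\qquad\int_{-h_\eps}^{h_\eps}\sqrt{2F(v_\eps)}\,\partial_sv_\eps\d s\to2\theta.
\end{equation}
The multiplicity $N$ does not appear in these limits.
\smallskip

\emph{Step 3. The left-hand side of \eqref{eq:envelope}.} Integrating along vertical segments, we have
\[
\int_{B'_r}\sup_{|s|<r}|f_\eps(y,s)-f(0)|\d y\le\int_{Z_r}\Big(\frac{|f_\eps-f(0)|}{2r}+|\nabla f_\eps|\Big)\d x.
\]
By \eqref{eq:lebesgue}, the limit of the right-hand side as $\eps\to0$ is $o(r^{n-1})$. Since $\partial_sv_\eps\ge0$, the first limit in \eqref{eq:onelayer} gives
\begin{equation}\label{eq:left}
\liminf_{\eps\to0}\int_{Z^\eps}f_\eps\,\zeta_r\,\partial_sv_\eps\d x\ge2f(0)\,r^{n-1}-o(r^{n-1}).
\end{equation}

\emph{Step 4. The right-hand side of \eqref{eq:envelope}.} Consider the measures
\[
\mathfrak m_\eps:=\one_{Z^\eps}\sqrt{2F(v_\eps)}\,\partial_sv_\eps\d x\otimes\delta_{\nu_\eps}\qquad\text{on }\overline{Z_r}\times\mathbb S^{n-1}.
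\]
Almost everywhere in $\{\partial_sv_\eps>0\}$ we have $v_\eps=u_\eps$ and $0<\partial_sv_\eps=\partial_su_\eps\le|\nabla u_\eps|$. Along a subsequence, $\mathfrak m_\eps$ converges weakly to a measure $\mathfrak m$ with three properties:
\begin{itemize}
\item[(1)] it is concentrated on the pairs $(x,\omega)$ with $\omega_n\ge0$;
\item[(2)] its image under $(x,\omega)\mapsto(x,\pm\omega)$ is at most $V$, by Theorem~\ref{thm:ton}(ii);
\item[(3)] its marginal in the variable $y$ is $2\theta\d y$ on $B'_r$, by \eqref{eq:onelayer}.
\end{itemize}
By \eqref{eq:equi} we can replace $\eps\nabla'u_\eps=\eps|\nabla u_\eps|\nu_\eps'$ with $\sqrt{2F(u_\eps)}\,\nu_\eps'$, and so
\begin{equation}\label{eq:right1}
\lim_{\eps\to0}\eps\int_{Z^\eps}\partial_sv_\eps\,\nabla'u_\eps\cdot\nabla'\zeta_r\d x=\int\omega'\cdot\nabla'\zeta_r(y)\d\mathfrak m.
\end{equation}

By (2), for $\mathfrak m$-almost every $(x,\omega)$ the vector $\omega$ is normal to the tangent plane of $V$ at $x$. If $x\in M$, then by (1) $\omega$ is the upward normal of $M$, so that $|\omega'+Ly|=o(r)$ uniformly. If $x\notin M$, we use $|\omega'+Ly|\le C|\Pi_x-\Pi_0|+Cr$. From (2), \eqref{eq:density}, \eqref{eq:tilt} and the Cauchy--Schwarz inequality we deduce
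\[
\int|\omega'+Ly|\d\mathfrak m\le o(r)\,\lambda(\overline{Z_r})+C\lambda(\overline{Z_r}\setminus M)^{1/2}\,r^{(n+1)/2}+Cr\,\lambda(\overline{Z_r}\setminus M)=o(r^n).
\]
This bound does not depend on the subsequence. Since $|\nabla'\zeta_r|\le C/r$, property (3) yields
\begin{equation}\label{eq:right2}
\int\omega'\cdot\nabla'\zeta_r\d\mathfrak m=-2\theta\int_{B'_r}Ly\cdot\nabla'\zeta_r\d y+o(r^{n-1})=2\theta\,(\tr L)\,r^{n-1}+o(r^{n-1}).
\end{equation}

We insert \eqref{eq:caps}, \eqref{eq:left}, \eqref{eq:right1} and \eqref{eq:right2} in \eqref{eq:envelope}, divide by $2r^{n-1}$, and let $r\to0$. The result is $f(0)\le\theta\tr L=\theta\kappa_A(0)$, which proves \eqref{eq:onesided}.\qed

\subsection{Proof of Theorem~\ref{thm:GT}}

The potentials $g^\eps$ converge only weakly in time, so the subsequences to which Theorem~\ref{thm:RT} applies depend on $t$. As in \cite{Rog}, this is overcome by the fact that the curvature depends only on the limit set.

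Fix a compact interval $J'\subseteq J$, so that $g^\eps\weak g$ in $L^2(J';H^1(\Omega))$. For almost every $t\in J'$, identity \eqref{eq:g} holds for every $\eps$, we have $E^\eps(t)\to\lambda^t(\overline\Omega)$, and $\liminf\|g^\eps(t)\|_{H^1(\Omega)}<+\infty$ by Fatou's lemma. Fix such a time. By elliptic regularity $\varphi^\eps(t)\in H^3_\loc(\Omega)$.

Consider any subsequence along which $g^\eps(t)\weak\hat g$ in $H^1(\Omega)$. We may assume that the energy measures converge too. If $\chi\eta=0$, Theorem~\ref{thm:RT} applies to $\varphi^\eps(t)$ with $n=d$ and $q=2$. If $\chi\eta>0$, then $F$ is given by \eqref{eq:quartic}, and we set
\[
b:=\sqrt{1+\eps\chi\eta},\qquad u:=\varphi^\eps(t)/b,\qquad\tilde\eps:=\eps/b.
\]
With these choices \eqref{eq:g} becomes
\[
-\tilde\eps\Delta u+\frac1{\tilde\eps}F'(u)=\frac{g^\eps(t)}{b^2}.
\]
Moreover $b\to1$, and $e^{\tilde\eps}(u)-e^\eps(\varphi^\eps(t))\to0$ in $L^1(\Omega)$ by \eqref{eq:elementary}. So Theorem~\ref{thm:RT} applies to $u$. In both cases $\partial^*Q^C_t$ is $C^2$-rectifiable, and $\hat g$ belongs to
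\[
\mc K_t:=\big\{w\in H^1(\Omega):\ w=\theta\kappa_{Q^C_t}\ \ \Ha^{d-1}\text{-almost everywhere on }\partial^*Q^C_t\big\}.
\]
This is a nonempty affine subspace. It is closed, by the trace theorem on the hypersurfaces $M_j$.

We claim that $g(t)\in\mc K_t$ for almost every $t$. For $k\in\mathbb N$, let $\alpha^\eps_k$ be the characteristic function of $\{t\in J':\|g^\eps(t)\|_{H^1(\Omega)}\le2^k\}$. Along a subsequence,
\[
(\alpha^\eps_k,\alpha^\eps_kg^\eps)\weak(\alpha_k,g_k)\qquad\text{in }L^2(J';\R\times H^1(\Omega)),\text{ for every }k.
\]
By Mazur's lemma, suitable convex combinations of the tails of these sequences converge strongly for almost every $t$. By Chebyshev's inequality and lower semicontinuity,
\[
\|1-\alpha_k\|_{L^1(J')}+\|g-g_k\|_{L^1(J';H^1(\Omega))}\le C2^{-k}.
\]
Hence $(\alpha_k(t),g_k(t))\to(1,g(t))$ for almost every $t$.

Fix $t$ outside all these null sets, and let $\ell\in H^1(\Omega)^*$ be equal to a constant $\ell_0$ on $\mc K_t$. All weak cluster points of bounded subsequences of $g^\eps(t)$ lie in $\mc K_t$. Therefore $\alpha^\eps_k(t)\big(\ell(g^\eps(t))-\ell_0\big)\to0$ as $\eps\to0$. Taking convex combinations gives $\ell(g_k(t))=\ell_0\alpha_k(t)$, and letting $k\to+\infty$ gives $\ell(g(t))=\ell_0$. By the Hahn--Banach theorem $g(t)\in\mc K_t$, which is \eqref{eq:GT}.

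Finally, take the integral varifold given by Theorem~\ref{thm:ton} along any one of the subsequences above. Its mass is at most $\lim E^\eps(t)/(2\theta)$. It has the other stated properties by Theorems~\ref{thm:ton} and~\ref{thm:RT}, because $\hat g$ and $g(t)$ coincide almost everywhere on the interface.\qed

\begin{proof}[Proof of Proposition~\ref{prop:sharp}{\rm(ii)}]
The limit is radial. Let
\[
D(t):=\|\nabla\mu(t)\|_2^2+\|\nabla\sigma(t)\|_2^2+2\int_{Q^C_t}(\sigma-\mu)^2\d x.
\]
Passing to the limit in \eqref{eq:EB} with $s=0$, we get $\int_0^\infty D\d t\le4\pi\theta\rho_0$ and $\|\sigma(t)\|_2^2\le8\pi\theta\rho_0$ for almost every $t$. We also get that the perimeter of $Q^C_t$ in $\Omega$ is at most $2\pi\rho_0$ for every $t$. So the interface consists of circles of radius at most $\rho_0$, which can accumulate only at the origin. By continuity in time, $Q^C_t\subseteq B_{\rho_0}$ for all $t$. In particular $J=\{t:|Q^C_t|>0\}$.

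We claim that $D(t)\ge c$ for almost every $t\in J$, with $c$ an absolute constant. Let $\rho$ be the largest radius of the interface. By Theorem~\ref{thm:GT}, $\mu(\rho)=\theta/\rho$. If there is a next circle, of radius $\rho'<\rho$, then $\mu(\rho')=-\theta/\rho'$, and
\[
\frac\theta{\rho'}\le|\mu(\rho)-\mu(\rho')|\le\|\nabla\mu\|_2\Big(\frac1{2\pi}\log\frac1{\rho'}\Big)^{1/2}.
\]
This gives the claim. Otherwise $Q^C_t=B_\rho$. For radial $w$, the trace inequality reads $\rho^2w(\rho)^2\le C\int_{B_\rho}(w^2+\rho^2|\nabla w|^2)\d x$. Applying it to $\sigma-\mu$ and to $\sigma$, we find
\[
\theta^2=\rho^2\mu(\rho)^2\le C(D+\rho_0).
\]
The claim follows when $\rho_0$ is small. Hence $J$ has finite measure, and the first extinction time $T_0$ is finite.

Let $v(t):=|Q^C_t|<1$ and $w:=\sigma-\mu$. By (d), $\dot v=\int_{Q^C_t}w\d x$. In two dimensions $\|w\|_q\le C\sqrt q\,\|w\|_{H^1(\Omega)}$ for all $q\ge2$. H\"older's inequality with $q=2+\log(1/v)$ gives
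\[
|\dot v|\le Cv\sqrt{2+\log(1/v)}\,\|w\|_{H^1(\Omega)}\qquad\text{almost everywhere in }(0,T_0).
\]
If $\mu$ belonged to $L^2(0,T_0;H^1(\Omega))$, then $\sqrt{2+\log(1/v)}$ would stay bounded on $(0,T_0)$. This contradicts $v(T_0)=0$.
\end{proof}

\end{document}
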